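\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSPL}{\mathrm{MSPL}}
\newcommand{\MSTop}{\mathrm{MSTop}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\BSTop}{\mathrm{BSTop}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\ku}{\mathrm{ku}}

\title{Splitting topological cobordism modulo an odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
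We prove that, modulo an odd prime $p$, the cobordism spectrum of oriented topological or PL manifolds is a sum of shifts of the connective Morava $K$-theory $k(1)$ and its Postnikov sections. This solves Steenrod's realization problem with mod $p$ coefficients for such manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Thom \cite{Thom} showed that unoriented cobordism splits into Eilenberg--MacLane spectra, and that every mod $2$ homology class is therefore carried by a manifold. The oriented cobordism spectra $\MSO$, $\MSPL$ and $\MSTop$ split in the same way at the prime $2$ \cite{BLP}, and at an odd prime $\MSO$ is a wedge of shifts of $\BP$. As far as we know, the literature has no comparable decomposition of $\MSPL\simeq\MSTop$ at odd primes. We give one modulo $p$. Write $k(1,r)=k(1)/v_1^r$ for the Postnikov sections of connective Morava $K$-theory, and $k(1,\infty)=k(1)$.

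\begin{theorem}[see Theorem \ref{thm:main}]
Let $p$ be an odd prime. Then $\MSPL/p\simeq\MSTop/p$ is a wedge of shifts of the spectra $k(1,r)$, $1\le r\le\infty$.
\end{theorem}

Steenrod's problem asks which homology classes are images of fundamental classes of manifolds. With coefficients in $\Z/p$, the relevant objects are Sullivan's $\Z/p$-manifolds (see \S\ref{subsec:steenrod}). In the smooth category every Milnor operation $Q_i$ with $i\ge1$ is an obstruction. For PL and topological manifolds, $K$-theory accounts for all obstructions.

\begin{theorem}[see Theorem \ref{thm:steenrod}]
Let $p$ be an odd prime and $X$ a CW complex. A class in $H_m(X;\Z/p)$ is carried by a PL $\Z/p$-manifold, or equivalently by a topological one, if and only if it is a permanent cycle in the Atiyah--Hirzebruch spectral sequence for $K_*(X;\Z/p)$.
\end{theorem}

We also obtain a complete cobordism invariant for topological $\Z/p$-manifolds (Corollary \ref{cor:numbers}).

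The closest earlier results are the following. Sullivan's $K$-theory orientation of PL bundles \cite[Chapter 5]{MM} shows that the condition in the second theorem is necessary. Tsuchiya \cite{Tsuchiya} determined the annihilator of the Thom class of $\MSPL$ in the Steenrod algebra, proving a conjecture of Peterson. His theorem is our main input about manifolds. Rudyak \cite{Rudyak} showed that all integral classes are carried by PL manifolds once one allows singularities modelled on the spaces $\mathbb{CP}^{p-1}$, which amounts to killing $v_1$. Our task is to split the spectrum without killing $v_1$.

We do this through a general theorem (Theorem \ref{thm:general}), which extends Steinberger's Eilenberg--MacLane splittings \cite[\S III.4]{BMMS} to all heights. It says that if $R$ is a connective $\E_\infty$-$\MU$-algebra of finite type with $\pi_0R=\Z_{(p)}$, and $Q_{n+1}$ acts non-trivially on its Thom class, then $R/(p,\dots,v_{n-1})$ is a wedge of shifts of $k(n)$ and its Postnikov sections.

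Our results have two limits. First, we count the copies of $k(1)$ explicitly, but we only express the other multiplicities in terms of the $k(1)$-homology of the cokernel of $J$ space, which we do not compute. Second, we do not solve the integral realization problem. We show that the $K$-theoretic criterion fails both integrally and modulo $p^2$ (Proposition \ref{prop:sharp}).

\subsection*{Outline of the paper}
In \S\ref{sec:criterion} we show that a ring receives a unital map from $k(n)$ if the lower $v_i$ vanish in it and the higher $v_i$ are divisible by $v_n$, and we turn this into a splitting criterion. In \S\ref{sec:power} we verify the criterion using power operations. In \S\ref{sec:top} we apply it to topological cobordism. Appendix \ref{app:retracts} contains the Krull--Schmidt argument that we need.

\subsection*{Notation and conventions}
We fix a prime $p$, which may be $2$ except in \S\ref{sec:top}. Spectra are $p$-local unless we say otherwise, and homology has coefficients in $\F_p$. A spectrum has \emph{finite type} if it is bounded below and its homotopy groups are finitely generated over $\Z_{(p)}$. We write $\A$ for the Steenrod algebra and $\A_*$ for its dual.

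Using Quillen's ring map $\BP\to\MU$, we write
\[
\MU_*=\Z_{(p)}[v_1,v_2,\dots][x_j].
\]
Here the $v_i$ are the Araki generators, $v_0=p$, and $x_j$ has degree $2j$, where $j\ge1$ and $j+1$ is not a power of $p$. We put $I_n=(v_0,\dots,v_{n-1})$ and $q_n=|v_n|=2p^n-2$.

Let $T$ be an $\E_\infty$-ring. A \emph{$T$-ring} is a monoid in the homotopy category of $T$-modules. A module is \emph{pointed} if it comes with a map from $T$. A map of pointed modules, or of their underlying spectra, is \emph{unital} if it preserves the distinguished element of $\pi_0$. The tensor product of a sequence of pointed modules is the telescope of the finite tensor products.

For $a_i\in T_*$ we put $T/(a_1,a_2,\dots)=\bigotimes_i T/a_i$. If $T_*$ is a domain concentrated in even degrees and the sequence is regular, then this module has homotopy $T_*/(a_1,a_2,\dots)$. It also admits the structure of an $\E_1$-$T$-algebra, since each $T/a_i$ does \cite[\S3]{Angeltveit}. This applies to $\MU/I_n$ and to
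\[
k(n)=\MU/(x_j,\ v_i: i\ne n).
\]
For $n\ge1$ we put $k(n,r)=k(n)/v_n^r$ and $k(n,\infty)=k(n)$. Thus $k(n,1)=H\F_p$. For an $\MU$-module $R$ we put $R/I_n=R\otimes_\MU\MU/I_n$.

\section{Unital maps from connective Morava $K$-theory}\label{sec:criterion}
Fix $n\ge1$. The goal of this section is the following result.

\begin{theorem}\label{thm:unital}
Let $Y$ be an $\MU$-ring. Suppose that
\begin{enumerate}
\item $v_0,\dots,v_{n-1}$ map to zero in $\pi_*Y$, and
\item for every $i\ge1$, the image of $v_{n+i}$ in $\pi_*Y$ is divisible by $v_n$.
\end{enumerate}
Then there is a unital map of spectra $k(n)\to Y$.
\end{theorem}

We do not claim that this map is $\MU$-linear or multiplicative. When $v_n$ is invertible in $Y$, the theorem follows from W\"urgler's splitting of $v_n^{-1}\BP/I_n$ \cite{Wurgler}. That splitting reflects Lazard's theorem that all formal groups of height $n$ become isomorphic over a faithfully flat extension. We will see that the equations for such an isomorphism can be divided by $v_n$ as soon as (2) holds.

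\begin{lemma}\label{lem:tensor}
Let $Y$ be a $T$-ring and let $f_i\colon M_i\to Y$, $i\ge1$, be unital maps of $T$-modules. Then there is a unital map of $T$-modules $\bigotimes_iM_i\to Y$ which on homotopy groups sends $m_1\otimes\dots\otimes m_k$ to $f_1(m_1)\cdots f_k(m_k)$.

In particular, if $a_1,a_2,\ldots\in T_*$ map to zero in $\pi_*Y$, there is a unital map $T/(a_1,a_2,\dots)\to Y$.
\end{lemma}
\begin{proof}
Let $F_k$ be the composite of $f_1\otimes\dots\otimes f_k$ with the multiplication of $Y$. Since $f_{k+1}$ is unital, $F_{k+1}$ restricts to $F_k$ up to homotopy. Hence the $F_k$ extend over the telescope. For the last statement, the unit of $Y$ extends over each $T/a_i$.
\end{proof}

Put $d_i=q_{n+i}-q_n=2p^n(p^i-1)$. The universal ring satisfying (1) and (2) is
\[
B_*=\MU_*[z_1,z_2,\dots]/(I_n,\ v_{n+i}-v_nz_i: i\ge1)=\F_p[v_n,x_j,z_i],\qquad |z_i|=d_i.
\]

\begin{lemma}\label{lem:B}
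There is a pointed $\MU$-module $B$ with $\pi_*B=B_*$ and the following property. Let $Y$ be an $\MU$-ring in which $I_n$ maps to zero, and let $y_i\in\pi_{d_i}Y$ satisfy $v_{n+i}=v_ny_i$. Then there is a unital map of $\MU$-modules $B\to Y$ sending each monomial $z_1^{k_1}z_2^{k_2}\cdots$ to $y_1^{k_1}y_2^{k_2}\cdots$.
\end{lemma}
\begin{proof}
Let $F_i$ be the free $\MU$-module on generators $z_i^m$ of degree $md_i$, for $m\ge0$. Let $M_i$ be the cofiber of the map
\[
\Sigma^{q_{n+i}}F_i\to F_i,\qquad z_i^m\mapsto v_{n+i}z_i^m-v_nz_i^{m+1},
\]
pointed by $z_i^0$. Put $B=\MU/I_n\otimes M_1\otimes M_2\otimes\cdots$, with tensor products over $\MU$.

For any module $N$, the module $N\otimes M_i$ is the cofiber of a map inducing multiplication by $v_{n+i}-v_nz_i$ on $(\pi_*N)[z_i]$. It follows by induction on $i$ that this multiplication is injective for $N=\MU/I_n\otimes M_1\otimes\dots\otimes M_{i-1}$, and that then
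\[
\pi_*(N\otimes M_i)=\F_p[v_n,x_j,z_1,\dots,z_i,v_{n+i+1},v_{n+i+2},\dots].
\]
Thus $\pi_*B=B_*$.

The map $F_i\to Y$ given by $z_i^m\mapsto y_i^m$ is null on the free module $\Sigma^{q_{n+i}}F_i$, so it extends over $M_i$. Now apply Lemma \ref{lem:tensor}.
\end{proof}

It remains to map $k(n)$ to $B$. Write $B_*[t]=B_*\otimes_{\BP_*}\BP_*\BP=B_*[t_1,t_2,\dots]$, and let $\eta_R\colon\BP_*\to B_*[t]$ be induced by the right unit. Call a monomial $t^E=t_1^{e_1}t_2^{e_2}\cdots$ \emph{reduced} if $e_i<p^n$ for all $i$.

\begin{lemma}\label{lem:algebra}
In $B_*[t]$ we have $\eta_R(v_a)=0$ for $a<n$, and $\eta_R(v_{n+i})=v_nr_i$ for certain elements $r_i$ of degree $d_i$. The products $r_1^{k_1}r_2^{k_2}\cdots t^E$, with $t^E$ reduced, form a basis of $B_*[t]$ over $B_*$.
\end{lemma}
\begin{proof}
The first claim holds because $I_n$ is invariant. In $\BP_*\BP$ we have the identity
\[
\sideset{}{^F}\sum_{a,b\ge0}t_a\,\eta_R(v_b)^{p^a}=\sideset{}{^F}\sum_{a,b\ge0}v_a\,t_b^{p^a}
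\]
of \cite[A2.2.5]{Ravenel}, where $t_0=1$. Every term lies in the ideal generated by the invariant ideal $I=(v_0,v_1,\dots)$. Modulo $I^2$ the formal sums are therefore ordinary sums, and the terms on the left with $a\ge1$ vanish. This gives
\[
\eta_R(v_m)\equiv\sum_{a=0}^m v_a\,t_{m-a}^{p^a}\pmod{I^2}.
\]
The image of $I$ generates the ideal $(v_n)$ of $B_*$. Hence $\eta_R(v_{n+i})=v_nr_i$, where
\[
r_i\equiv t_i^{p^n}+\sum_{a=1}^iz_a\,t_{i-a}^{p^{n+a}}\pmod{v_n}.
\]
In particular $r_i\equiv t_i^{p^n}$ modulo the augmentation ideal of $B_*$. So the listed products reduce to the monomial basis of $\F_p[t_1,t_2,\dots]$. Since $B_*[t]$ is a free, bounded below module over the connected graded ring $B_*$, they form a basis by the graded Nakayama lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unital}]
By Lemma \ref{lem:B}, it suffices to construct a unital map $k(n)\to B$.

Let $T=\MU\wedge\MU\wedge\MU$, and let $\eta_L,\eta_R\colon\MU\to T$ be the inclusions of the first two factors. These are $\E_\infty$-maps. Regarding $T_*$ as an $\MU_*$-algebra through $\eta_L$, we have
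\[
T_*=\MU_*[t_i,\ \eta_R(x_j),\ c_k],
\]
where the generators $c_k$, of degree $2k$ for $k\ge1$, come from the third factor. The only purpose of that factor is to supply variables, and we put $z_i=c_{d_i/2}$.

Let $S\subset T_*$ consist of $v_1,\dots,v_{n-1}$, the elements $v_{n+i}-v_nz_i$, the elements $\eta_R(x_j)$, and those $c_k$ which are not among the $z_i$. Then $T_*$ is the polynomial ring on $S$ over $\Z_{(p)}[v_n,x_j,z_i,t_i]$, and $T_*/(p,S)=B_*[t]$. Lift the elements $r_i$ of Lemma \ref{lem:algebra} to $\Z_{(p)}[v_n,x_j,z_i,t_i]$. By that lemma, $S$ and the $r_i$ generate a polynomial subring of $T_*/p$ over which $T_*/p$ is free. So $p$, followed by these elements in any order, is a regular sequence. We obtain a $T$-ring
\[
B'=T/(p,S,r_1,r_2,\dots),\qquad \pi_*B'=B_*[t]/(r_1,r_2,\dots).
\]
Its homotopy is free over $B_*$ on the reduced monomials.

Regard $B'$ as an $\MU$-ring through $\eta_R$. Then all $x_j$, and all $v_a$ with $a\ne n$, map to zero in $\pi_*B'$. Lemma \ref{lem:tensor} gives a unital map $k(n)\to B'$.

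Now regard $B'$ as an $\MU$-ring through $\eta_L$. Lemma \ref{lem:B}, applied with $y_i=z_i$, gives a unital map $f\colon B\to B'$ which induces the structure map $B_*\to\pi_*B'$. Multiplying $f$ by the reduced monomials, we obtain an equivalence
\[
\bigvee_{t^E\text{ reduced}}\Sigma^{|t^E|}B\xrightarrow{\ \simeq\ }B'.
\]
Projection to the summand $t^E=1$ is a retraction of $f$, and so is unital. The composite $k(n)\to B'\to B$ is the required map.
\end{proof}

\subsection{A splitting criterion}
A bounded below graded $\F_p[v_n]$-module which is finite in each degree is a sum of cyclic modules. If it is the homotopy of a $k(n)$-module $N$, then each cyclic summand is realized by a module map $\Sigma^dk(n,r)\to N$. Thus every $k(n)$-module of finite type is a sum of shifts of the modules $k(n,r)$.

\begin{corollary}\label{cor:criterion}
Let $Y$ be as in Theorem \ref{thm:unital}, and of finite type. Then $Y$ is a wedge of shifts of the spectra $k(n,r)$, $1\le r\le\infty$.
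\end{corollary}
\begin{proof}
Let $u\colon k(n)\to Y$ be unital. The composite
\[
Y\to k(n)\wedge Y\xrightarrow{u\wedge\mathrm{id}}Y\wedge Y\to Y
\]
is the identity. So $Y$ is a retract of a $k(n)$-module of finite type, and Lemma \ref{lem:retract} applies.
\end{proof}

\section{Power operations and divisibility}\label{sec:power}
Let $R$ be a connective $\E_\infty$-$\MU$-algebra of finite type with $\pi_0R=\Z_{(p)}$. Its \emph{Thom class} $U\in H^0(R)$ is the canonical $\E_\infty$-map $R\to H\F_p$. The next proposition reduces the infinitely many conditions of Theorem \ref{thm:unital} to a single one. The argument is Steinberger's \cite[\S III.4]{BMMS}. For $R=\MSPL$ and $n=1$, the conclusion is essentially Rudyak's theorem \cite{Rudyak}.

\begin{proposition}\label{prop:EM}
If $Q_{n+1}U\ne0$, then every $v_a$ maps to zero in $\pi_*(R/I_{n+1})$.
\end{proposition}
\begin{proof}
Put $Z=R/I_{n+1}$. This is a connective ring spectrum with $\pi_0Z=\F_p$, so there is a ring map $Z\to H\F_p$. We claim that $H_*Z\to\A_*$ is surjective. Its image is a subring, so it suffices to show that the image surjects onto the indecomposables.

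Write $\theta_i=\bar\tau_i$ if $p$ is odd, and $\theta_i=\bar\xi_{i+1}$ if $p=2$. The indecomposables of $\A_*$ have a basis consisting of the $\theta_i$ for $i\ge0$, together with the $\bar\xi_i$ for $i\ge1$ if $p$ is odd. The primitive $Q_i$ detects the coefficient of $\theta_i$.

For odd $p$, the $\bar\xi_i$ come from $H_*\MU$. For $i\le n$ there is a unital map $\MU/v_i\to Z$, and $Q_i$ acts non-trivially on the bottom class of $\MU/v_i$. This accounts for $\theta_0,\dots,\theta_n$.

By assumption, the image of $H_*R\to\A_*$ contains $\theta_{n+1}$ modulo decomposables. This image is closed under Dyer--Lashof operations, because $U$ is an $\E_\infty$-map. These operations preserve decomposables by the Cartan formula, and for each $i$ one of them sends $\theta_i$ to $\theta_{i+1}$ \cite[Theorems III.2.2 and III.2.3]{BMMS}. So the image contains every $\theta_i$ with $i\ge n+1$, modulo decomposables. This proves the claim.

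Dually, $H^*Z$ is a connected $\A$-module coalgebra on whose bottom class $\A$ acts freely. By the Milnor--Moore theorem \cite[Theorem 4.4]{MilnorMoore} it is a free $\A$-module. Hence $Z$ is a wedge of shifts of $H\F_p$, and its Hurewicz map $\pi_*Z\to H_*Z$ is injective. The result follows, since every $v_a$ has trivial Hurewicz image in $H_*\MU$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $n\ge1$ and suppose that $Q_{n+1}U\ne0$. Then there is a unital map $k(n)\to R/I_n$, and $R/I_n$ is a wedge of shifts of the spectra $k(n,r)$, $1\le r\le\infty$.
\end{theorem}
\begin{proof}
The ideal $I_n$ maps to zero in the $\MU$-ring $R/I_n$. By Proposition \ref{prop:EM} and the cofiber sequence
\[
\Sigma^{q_n}R/I_n\xrightarrow{v_n}R/I_n\to R/I_{n+1},
\]
each $v_{n+i}$ is divisible by $v_n$ in $\pi_*(R/I_n)$. Apply Theorem \ref{thm:unital} and Corollary \ref{cor:criterion}.
\end{proof}

\section{Topological cobordism modulo $p$}\label{sec:top}
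From now on $p$ is odd and $q=2p-2$. Let $\ell=\MU/(x_j,v_2,v_3,\dots)$, so that $k(1)=\ell/p$. This is the Adams summand: $\ku\simeq\bigvee_{i=0}^{p-2}\Sigma^{2i}\ell$ \cite{JW}. We shall use the following known facts.

\begin{enumerate}
\item[(a)] $\MSTop$ is a connective $\E_\infty$-$\MU$-algebra \cite[Chapter IV]{May} of finite type, with $\pi_0=\Z_{(p)}$. The map $\MSPL\to\MSTop$ is an equivalence at $p$. These spectra represent oriented PL and topological bordism \cite{Williamson,KS,FQ}.
\item[(b)] The annihilator in $\A$ of the Thom class $U\in H^0(\MSTop)$ is the left ideal generated by $Q_0$ and $Q_1$ \cite[Theorem 4-1]{Tsuchiya}. In particular $Q_2U\ne0$.
\item[(c)] Sullivan's orientation gives a unital map $\MSTop\to\ell$ \cite[Chapter 5]{MM}.
\item[(d)] There is a $p$-local equivalence of spaces $\BSTop\simeq\BSO\times\BC$, where $\pi_i\BC$ is the $p$-part of the cokernel of $J$ in stem $i-1$. The reduced mod $p$ $K$-theory of $\BC$ vanishes. See \cite[Chapter 5]{MM} and \cite{HS}.
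\end{enumerate}

For a finite type wedge $X$ of shifts of the $k(1,r)$, let $m_r(X)\in\Z[[t]]$ be the series whose coefficient of $t^d$ is the number of summands $\Sigma^dk(1,r)$. By Lemma \ref{lem:retract} it depends only on the homotopy type of $X$.

Put $c_r=m_r(k(1)\wedge\BC_+)$. This series counts the cyclic summands of length $r$ in the $\F_p[v_1]$-module $k(1)_*(\BC)$, and $c_\infty=1$ by (d). Let $h$ be the Poincar\'e series of $H_*(\BC)$. Finally put
\[
N=\prod_{\substack{j\ge1\\ 2j+1\text{ not a power of }p}}\frac1{1-t^{4j}},\qquad
f=N\prod_{i\ge2}\frac1{1-t^{2p^i-2p}},\qquad
e=N\prod_{i\ge2}\frac1{1+t^{2p^i-1}}.
\]

\begin{theorem}\label{thm:main}
There is a unital map $k(1)\to\MSTop/p$, and $\MSTop/p$ is a wedge of shifts of the spectra $k(1,r)$. The multiplicities $m_r=m_r(\MSTop/p)$ are
\[
m_\infty=f,\qquad m_r=f\,c_r\quad(2\le r<\infty),\qquad m_1=f\,c_1+\frac{(e-f)\,h}{1+t^{q+1}}.
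\]
\end{theorem}
\begin{proof}
The first sentence is Theorem \ref{thm:general} for $n=1$, which applies by (a) and (b). To find the multiplicities, we decompose
\[
X=\ell\wedge\MSTop/p\simeq k(1)\wedge\MSTop
\]
in two ways.

Let $b=\prod_{j\ge1}(1-t^{4j})^{-1}$ be the Poincar\'e series of $H_*\BSO$. This homology is even, so $k(1)\wedge\BSO_+$ is a free $k(1)$-module. The Thom isomorphism provided by (c), together with (d), gives $X\simeq k(1)\wedge\BSO_+\wedge\BC_+$. Hence $m_r(X)=b\,c_r$.

Next, $H_*\ell=\F_p[\bar\xi_1,\bar\xi_2,\dots]\otimes\Lambda(\bar\tau_2,\bar\tau_3,\dots)$. The operation $Q_1$ acts as a derivation, with $Q_1\bar\xi_i=0$ and $Q_1\bar\tau_{i+1}=\pm\bar\xi_i^{\,p}$. So the $Q_1$-homology is $\F_p[\bar\xi_1,\bar\xi_2,\dots]/(\bar\xi_i^{\,p})$. It is even, with Poincar\'e series
\[
g=\prod_{i\ge1}\frac{1-t^{2p^{i+1}-2p}}{1-t^{2p^i-2}}=b/f.
\]
Up to a unit, $Q_1$ is the first $v_1$-Bockstein of the $k(1)$-module $k(1)\wedge\ell$. A summand $\Sigma^dk(1,r)$ of this module with $2\le r<\infty$ would contribute to the $Q_1$-homology in degrees $d$ and $d+rq+1$, one of which is odd. Therefore $k(1)\wedge\ell$ is the sum of a free module, with generating series $g$, and of shifts of $H\F_p$.

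Dividing by $v_1^r$, we see that $k(1,r)\wedge\ell$ is a wedge of shifts of $k(1,r)$, with series $g$, and of shifts of $H\F_p$. So $m_r(X)=g\,m_r$ for $2\le r\le\infty$. Comparing the two decompositions gives $m_r=f\,c_r$ in this range.

It remains to find $m_1$. The Poincar\'e series of $H_*\ell$ is $b/e$. Since $v_1$ induces zero in homology, that of $H_*k(1,r)$ is $(1+t)(1+t^{rq+1})\,b/e$, where we read $t^{rq+1}$ as $0$ for $r=\infty$. That of $H_*(\MSTop/p)$ is $(1+t)\,b\,h$. This gives the first of the identities
\[
\sum_{1\le r\le\infty}m_r\,(1+t^{rq+1})=e\,h,\qquad \sum_{1\le r\le\infty}c_r\,(1+t^{rq+1})=h.
\]
The second comes from $H\F_p\wedge\BC_+\simeq(k(1)\wedge\BC_+)/v_1$. Subtracting $f$ times the second from the first gives $(m_1-fc_1)(1+t^{q+1})=(e-f)h$.
\end{proof}

\begin{remark}
The lowest homotopy group of $\BC$ is $\Z/p$, in degree $pq-1$. Since $e-f$ is divisible by $t^{pq}$, the first Eilenberg--MacLane summand of $\MSTop/p$ lies in degree $pq-1$. For $p=3$ it accounts for the element of order $3$ in $\Omega^{\mathrm{SPL}}_{11}$ found by Williamson \cite{Williamson}.
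\end{remark}

\begin{corollary}\label{cor:numbers}
For every space $X$, the characteristic number map
\[
\Omega^{\mathrm{STop}}_*(X;\Z/p)\to k(1)_*(X\times\BSTop)
\]
is split injective, naturally in $X$. In particular, a closed oriented topological manifold is cobordant to $p$ copies of another one if and only if its $k(1)$-fundamental class maps to zero in $k(1)_*(\BSTop)$ under the classifying map of its normal bundle.
\end{corollary}
\begin{proof}
Up to the Thom isomorphism, this map is induced by the unit $\MSTop/p\to\ell\wedge\MSTop/p$. The unital map $\ell\to k(1)\to\MSTop/p$ and the multiplication of $\MSTop/p$ provide a retraction. For the second statement, note that $\Omega^{\mathrm{STop}}_*/p$ injects into $\pi_*(\MSTop/p)$.
\end{proof}

\subsection{Application to Steenrod's problem}\label{subsec:steenrod}
A \emph{$\Z/k$-manifold} of dimension $m$ is obtained from a compact oriented $m$-manifold, whose boundary is identified with $k$ copies of one closed oriented manifold, by gluing these copies together. It has a fundamental class with coefficients in $\Z/k$. A class in $H_m(X;\Z/k)$ is \emph{carried} by a $\Z/k$-manifold if it is the image of the fundamental class under some map to $X$.

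The bordism theory of $\Z/k$-manifolds is represented by the cofiber of $k$ on the corresponding Thom spectrum \cite{Baas}. So the classes carried by topological $\Z/k$-manifolds are exactly those in the image of $(\MSTop/k)_m(X)\to H_m(X;\Z/k)$. The same holds in the PL and smooth categories.

\begin{theorem}\label{thm:steenrod}
Let $X$ be a CW complex and $z\in H_m(X;\Z/p)$. The following are equivalent.
\begin{enumerate}
\item The class $z$ is carried by a PL $\Z/p$-manifold.
\item The class $z$ is carried by a topological $\Z/p$-manifold.
\item The class $z$ lifts to $k(1)_m(X)$.
\item The class $z$ is a permanent cycle in the Atiyah--Hirzebruch spectral sequence for $K_*(X;\Z/p)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by (a). The spectra $\MSTop/p$, $k(1)$ and $\ku/p$ are connective with $\pi_0=\F_p$, so any unital map between them commutes with their canonical maps to $H\F_p$. By Theorem \ref{thm:main}, fact (c) and the splitting of $\ku$, there are unital maps
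\[
\MSTop/p\rightleftarrows k(1)\rightleftarrows\ku/p.
\]
Hence the three theories have the same image in $H_m(X;\Z/p)$. In particular (2) and (3) are equivalent.

Condition (4) says that a cellular cycle representing $z$ lifts to $K_m(X^{(m)};\Z/p)$, where $X^{(m)}$ is the $m$-skeleton. For dimension reasons, $(\ku/p)_m(X^{(m)})$ surjects onto this group and onto $(\ku/p)_m(X)$. So (4) holds if and only if $z$ lifts to $(\ku/p)_m(X)$.
\end{proof}

\begin{remark}
The theorem is false for smooth $\Z/p$-manifolds. The operation $Q_2$ kills the Thom class of $\MSO/p$, and hence every class carried by such a manifold. On the other hand, every class of the form $Q_1w$ lifts to $k(1)$. Take $X=B\Z/p\times B\Z/p$ and $w=e_{2p}\otimes e_{2p^2}$, where $e_i$ is the standard generator of $H_i(B\Z/p)$. Then $Q_2Q_1w=\pm e_1\otimes e_1\ne0$. So $Q_1w$ is carried by a PL $\Z/p$-manifold, but by no smooth one.
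\end{remark}

Finally, we show that the coefficients cannot be enlarged.

\begin{proposition}\label{prop:sharp}
There are a finite complex $X$ and a class $z\in H_m(X;\Z)$ which lifts to $\ku_m(X)$, but whose reduction modulo $p^2$ is not carried by a topological $\Z/p^2$-manifold. In particular $z$ is not carried by a closed oriented topological manifold.
\end{proposition}
\begin{proof}
The first two non-zero groups in the $p$-primary cokernel of $J$ lie in stems $pq-2$ and $pq+q-3$, and the first is $\Z/p$ \cite[\S4.4]{Ravenel}. So in degrees at most $pq$, the reduced cohomology of $\BC$ is spanned by a class $\iota$ of degree $pq-1$ and by $Q_0\iota$. By (d) and the Thom isomorphism,
\[
P^pU=(a+\epsilon\,Q_0\iota)\,U\qquad\text{for some }a\in H^{pq}(\BSO),\ \epsilon\in\F_p.
\]
We have $Q_1a=0$ for reasons of parity, and $Q_0U=Q_1U=0$ by (b). Since $Q_2=P^pQ_1-Q_1P^p$, it follows that
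\begin{equation}\label{eq:relation}
Q_2U=Q_1Q_0\,y\qquad\text{for some }y\in H^{pq-1}(\MSTop).
\end{equation}
Steenrod operations of positive degree act trivially on the cohomology of the mod $p^2$ Moore spectrum. So a relation of the form \eqref{eq:relation} also holds in $H^*(\MSTop/p^2)$.

Let $W$ be a finite $(2p^2-1)$-skeleton of the unlocalized spectrum $\ku$. Then $Q_2$ acts non-trivially on $H^0(W)$. Moreover $H^{pq-1}(W)=0$, because $\ku$ has no odd cohomology below degree $2p^2-1$. By \eqref{eq:relation}, every map $W\to\MSTop/p^2$ is therefore zero on $H^0$.

Choose a finite complex $X$ whose suspension spectrum is the $m$-fold suspension of the Spanier--Whitehead dual of $W$, for some $m>0$. Let $z$ correspond to $W\to\ku\to H\Z$. Then $z$ lifts to $\ku_m(X)$. A lift of its reduction to $(\MSTop/p^2)_m(X)$ would give a map $W\to\MSTop/p^2$ which is non-zero on $H^0$, and we have just excluded this.
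\end{proof}

\appendix
\section{Retracts of wedges}\label{app:retracts}
We record the standard Krull--Schmidt exchange argument in the form used above.

\begin{lemma}\label{lem:atomic}
A self-map of $k(n,r)$ which is non-zero on $\pi_0$ is an equivalence.
\end{lemma}
\begin{proof}
The non-zero homotopy groups are copies of $\F_p$ in degrees $iq_n$, for $0\le i<r$. The $k$-invariant linking two consecutive ones is a non-zero multiple of $Q_n$. Hence a self-map acts on all of them by the same scalar.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $X=\bigvee_{i}X_i$ be of finite type, where each $X_i$ is a shift of some $k(n,r)$. Then every retract of $X$ is equivalent to the wedge of some of the $X_i$. Moreover, the number of $i$ with $X_i\simeq\Sigma^dk(n,r)$ depends only on the homotopy type of $X$.
\end{lemma}
\begin{proof}
Since $X$ has finite type, we may number the summands $X_1,X_2,\dots$ so that either there are finitely many or their connectivity tends to infinity.

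Suppose that $X\simeq Y\vee Y'$, and let $\pi\colon X\to X_1$ be the projection. The identity of $X_1$ is the sum of the composites
\[
X_1\to Y\xrightarrow{\pi}X_1\qquad\text{and}\qquad X_1\to Y'\xrightarrow{\pi}X_1.
\]
By Lemma \ref{lem:atomic}, one of them is an equivalence. Suppose that it is the first, the other case being symmetric. Then $Y\simeq X_1\vee Y_1$, and $\pi$ restricts to an equivalence on this new copy of $X_1$. So the fiber $\bigvee_{i>1}X_i$ of $\pi$ is equivalent to $Y_1\vee Y'$.

Repeating this $s$ times, we obtain compatible decompositions $Y\simeq\bigvee_{i\in J_s}X_i\vee Y_s$. Here the sets $J_s\subset\{1,\dots,s\}$ increase with $s$, and $Y_s$ is a retract of $\bigvee_{i>s}X_i$. The connectivity of $Y_s$ tends to infinity. So, with $J=\bigcup_sJ_s$, the resulting map $\bigvee_{i\in J}X_i\to Y$ is an equivalence.

For the second statement, let $Z=\Sigma^dk(n,r)$ and suppose that a wedge $Z^{\vee k}$ of $k$ copies of $Z$ is a retract of $X$. Then $Z^{\vee k}\simeq\bigvee_{i\in J}X_i$ for some $J$. Each of these $X_i$ is a retract of $Z^{\vee k}$, and hence is a wedge of copies of $Z$. Comparing lowest homotopy groups, we find that $X_i\simeq Z$ for all $i\in J$ and that $|J|=k$. So the multiplicity of $Z$ is the largest $k$ for which $Z^{\vee k}$ is a retract of $X$.
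\end{proof}

\end{document}
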